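# Sharp exponential inequalities for U- and V-statistics of geometrically mixing sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Bernstein inequality for degenerate U- and V-statistics of every order, for all bounded measurable kernels, under geometric β-mixing. The worst-case $L_p$ norm has exact order $\min\{n,\sqrt{pn}+p\log n\}^m$. Under α-mixing some condition on the kernel is necessary, and we show that the expansion constant of Shen, Han and Witten enters only through its logarithm. Already for sums, this improves the Bernstein inequalities of Merlevède, Peligrad and Rio to a single logarithm. That logarithm cannot be removed: we construct a stationary, geometrically β-mixing sequence of fair signs in which $n$ consecutive plus signs have probability at least $e^{-Cn/\log n}$. The method also gives Talagrand, matrix Bernstein and Giné–Latała–Zinn inequalities under β-mixing.

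## 1. Introduction and results

### 1.1 Setting

Let $X_1,\dots,X_n$, $n\ge3$, take values in a Polish space $\mathcal X$. Stationarity is not assumed. Write $P_A$ for the law of $X_A=(X_i)_{i\in A}$, and $\alpha(d),\beta(d)$ for the usual mixing coefficients. We use two standard facts: if $\min A'-\max A\ge d$ and $u,u'$ are real functions bounded by 1, then
$$\|P_{A\cup A'}-P_A\otimes P_{A'}\|\le2\beta(d),\qquad |\operatorname{Cov}(u(X_A),u'(X_{A'}))|\le4\alpha(d).\tag{1}$$
Here $\|\nu\|$ is the total mass of $|\nu|$.

An *array* of order $m$ is a family $h=(h_{\mathbf i})_{\mathbf i\in[n]^m}$ of bounded measurable functions on $\mathcal X^m$. Put
$$V_A(h)=\sum_{\mathbf i\in A^m}h_{\mathbf i}(X_{i_1},\dots,X_{i_m}),\qquad V=V_{[n]}(h).$$
This covers V-statistics, U-statistics and their weighted versions. The array is *canonical* if, for every $r$, integrating the $r$th argument of $h_{\mathbf i}$ against the law of $X_{i_r}$ gives zero identically.

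A real array has an *expansion of size $F$* if it is a finite sum
$$h_{\mathbf i}(x)=\sum_j c_j\,a_{j,\mathbf i}\prod_{r=1}^m e_{j,r}(i_r,x_r),\qquad |a_{j,\mathbf i}|\le1,\quad |e_{j,r}|\le1,\quad\sum_j|c_j|\le F.\tag{2}$$

Unless stated otherwise, $c,C$ are positive constants depending only on $m$.

### 1.2 Previous results

For independent data and canonical kernels bounded by $M$, Arcones and Giné [4] proved Hoeffding and Bernstein inequalities. The former reads $\|V\|_p\le CM(pn)^{m/2}$. Giné, Latała and Zinn [9] and Adamczak [1] refined them. For geometrically mixing data, the best results I know are the following.

* **Kernels with an expansion.** Borisov and Volodko [6] treated φ-mixing. Under α-mixing, Shen, Han and Witten [15] proved a bound whose moment form is $\|V\|_p\lesssim F(\sqrt{pn}+p\log^2n)^m$, and controlled $F$ by Fourier methods. A bounded kernel need not have any such expansion, even approximately.
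* **General bounded kernels.** Han [11] obtained an exponential bound at the nondegenerate scale $n^{m-1/2}$, under a hypothesis stronger than β-mixing. At the degenerate scale $n^{m/2}$, second-moment bounds are known under β-mixing [3, 10]. Duchemin, De Castro and Lacour [8] treated $m=2$ for uniformly ergodic Markov chains with a dominated transition kernel. They lose a factor $\log n$ in the leading term and do not recover the operator-norm term of [9].
* **Sums.** For centered variables bounded by 1 under α-mixing, Merlevède, Peligrad and Rio [14] proved tail bounds $\exp(-cx^2/N)$, where $N$ is any of
$$nv^2+1+x\log^2n,\qquad n+x\log n\log\log n,\qquad n\log n+x.$$
Here $v^2=\sup_i(\operatorname{Var}X_i+2\sum_{j>i}|\operatorname{Cov}(X_i,X_j)|)$. The matrix version [5] also has $\log^2n$. For Markov chains, Adamczak [2] obtained a single logarithm and showed that a variance-sensitive bound needs it.

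### 1.3 New results

Fix $\tau\ge1$ and a bound $M$ for $h$. We consider two hypotheses.

* **(β)** $\beta(d)\le e^{1-d/\tau}$ for all $d$. In this case put $T=\tau$.
* **(α)** $\alpha(d)\le e^{1-d/\tau}$ for all $d$, and $h$ has an expansion of size $F\ge M$. In this case put $T=2\tau\log(3^mF/M)$.

Every geometric mixing rate can be put in this form. Throughout,
$$\ell=T\log n,\qquad R=\sqrt{pnT}+p\ell .$$

**Theorem 1 (Bernstein inequality).** Let $h$ be a real canonical array bounded by $M$, and assume (β) or (α). Let $\sigma=\max_{A\subset[n]}\|V_A(h)\|_2$. Then $\sigma\le CM(nT)^{m/2}$, and for all $p\ge2$,
$$\|V\|_p\le C\big(p^{m/2}\sigma+M\,p\ell\,R^{m-1}\big).$$
In particular $\|V\|_p\le CMR^m$, and by Markov's inequality
$$\mathbb P(|V|\ge Mx^m)\le e^2\exp\Big(-\frac{c\,x^2}{T(n+x\log n)}\Big),\qquad x>0 .$$

Noncanonical kernels are covered through the Hoeffding decomposition. Assume (β) and a common marginal $\mu$. Let $f$ be a symmetric kernel with $|f|\le M$ whose Hoeffding components of orders $1,\dots,r-1$ vanish. Applying Theorem 1 to each component, and using the trivial bound when $R>n$, gives
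$$\Big\|n^{-m}V_{[n]}(f)-\int f\,d\mu^{\otimes m}\Big\|_p\le CM(R/n)^r .$$

When $m=1$, every array has an expansion of size $M$. So Theorem 1 contains the following improvement of all three bounds of [14].

**Corollary 2 (sums).** Let $X_i$ be centered, with $|X_i|\le M$ and $\alpha(d)\le e^{1-d/\tau}$. Put $\sigma^2=\max_A\operatorname{Var}\sum_{i\in A}X_i$, which is at most $nv^2$. Then
$$\mathbb P\Big(\Big|\sum_{i\le n}X_i\Big|\ge x\Big)\le e^2\exp\Big(-\frac{c\,x^2}{\sigma^2+xM\tau\log n}\Big).$$

In [15] a kernel is approximated within $t$ by an expansion of size $F(t)$, and the bound is proportional to $F(t)$. Integrability of a power of $\log F(t)$ turns out to be enough.

**Corollary 3.** Let the $X_i$ have a common marginal and satisfy $\alpha(d)\le e^{1-d/\tau}$. Let $h$ be a canonical kernel with $|h|\le1$. Suppose that for each $t\in(0,1)$ it is within uniform distance $t$ of a kernel with an expansion of size $F(t)$, where $F\ge1$ is nonincreasing. Then for $p\ge2$,
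$$\|V\|_p\le C\Big(\int_0^1\log^m(eF(t))\,dt\Big)\big(\sqrt{pn\tau}+p\tau\log n\big)^m .$$

Every Hölder continuous kernel on a cube qualifies, because step functions give $F(t)$ polynomial in $1/t$. Section 5 shows that some condition on the kernel is unavoidable under α-mixing.

**Theorem 4 (optimality).** There are absolute constants $\tau_0,\gamma$ and a strictly stationary sequence of fair signs with $\beta(d)\le e^{1-d/\tau_0}$ such that
$$\mathbb P(X_1=\dots=X_n=1)\ge\tfrac14\exp\big(-\gamma n/\log(en)\big)\quad\text{for all }n.$$
Moreover, fix $\tau\ge\tau_0$. For all $n\ge3$ and $p\ge2$,
$$\sup\|V\|_p\asymp\min\{n,\ \sqrt{pn}+p\log n\}^m,\tag{3}$$
with constants depending only on $m$ and $\tau$. The supremum is over stationary sequences satisfying (β) and canonical kernels bounded by 1.

Thus geometric β-mixing does not imply exponential decay of large deviation probabilities. The lower bound in (3) uses the kernel $x_1\cdots x_m$, so the logarithm in Corollaries 2 and 3 is optimal too.

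Under (β), Theorem 1 follows from a general reduction to independent blocks. It needs three definitions.

* Put $b=\lceil C_0\ell\rceil$, with $C_0=C_0(m)$ fixed so that
$$100m\,e^{-b/(2T)}\le n^{-2m}.\tag{4}$$
* The *blocks* of $G\subset[n]$ are its maximal intervals. Call $G$ *separated* if its blocks have length at most $mb$ and mutual distance at least $b$. Let $P_G^*$ be the product of the laws of its blocks. Write $\mathbb E^*$ and $\|\cdot\|_p^*$ for expectation and norms under $P_G^*$.
* A *$k$-section* of $h$ is an array of order $m-k$ obtained by fixing both the index and the argument in $k$ of the $m$ positions. An array of order zero is a constant, which is also its statistic.

**Theorem 5 (reduction to independent blocks).** Assume (β). For every array $h$ with values in a separable Banach space and every $p\ge1$,
$$\|V\|_p\le C\sum_{k=0}^m(p\ell)^k\,\Phi_k,\qquad \Phi_k=\sup_{G,g}\|V_G(g)\|_p^*,$$
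where $G$ ranges over separated sets and $g$ over $k$-sections of $h$.

There is no additive error probability, and the block length does not depend on $p$. Ordinary coupling needs blocks of length at least of order $p$ to reach probability $e^{-p}$, and so produces $p^2$ where we have $p\log n$.

**Corollary 6.** Assume (β) and let $p\ge2$.

(a) *Talagrand inequality.* Let $\mathcal F$ be a countable class of functions with $|f|\le M$ and $\mathbb Ef(X_i)=0$. Put $Z_A=\sup_f|\sum_{i\in A}f(X_i)|$ and $s^2=\sup_{f,A}\operatorname{Var}\sum_{i\in A}f(X_i)$. Then
$$\|Z_{[n]}\|_p\le C\big(\max_A\mathbb EZ_A+\sqrt p\,s+p\ell M\big).$$

(b) *Matrix Bernstein inequality.* Let the $X_i$ be centered Hermitian $N\times N$ matrices with $\|X_i\|\le M$. Put $s^2=\max_A\|\mathbb E(\sum_{i\in A}X_i)^2\|$. Then
$$\mathbb P\Big(\Big\|\sum_iX_i\Big\|\ge x\Big)\le CN\exp\Big(-\frac{c\,x^2}{s^2+xM\ell}\Big).$$

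(c) *Giné–Latała–Zinn inequality.* Let $m=2$, and let $h$ be real, canonical and bounded by $M$, with $h_{ij}(x,y)=h_{ji}(y,x)$. Put $s^2=\max_A\operatorname{Var}V_A(h)$ and $v_1=\sup_{i,x,A}\|\sum_{j\in A}h_{ij}(x,X_j)\|_2$. Let $\rho$ be the maximum over $A$ of the operator norm on $L_2(P_A)$ of the kernel $\sum_{i,j\in A}h_{ij}(x_i,y_j)$. Then
$$\|V-\mathbb EV\|_p\le C\big(\sqrt p\,s+p\rho+p^{3/2}\ell v_1+p^2\ell^2M\big).$$

**Method.** Splitting a Cantor-like index set along a binary tree is the idea of [14], also used in [5]. Averaging over random index sets is related to fractional covers [12] and random hierarchical partitions [13]. The new ingredients are:

* an exact signed decomposition of $V$ over Cantor-like sets (Section 2);
* an expansion of the joint law on each such set (Section 2);
* a Cauchy estimate that handles α-mixing (Section 5);
* the construction behind Theorem 4 (Section 6).

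## 2. Two exact decompositions

Put $J=\lceil\log_2n\rceil$, $Q=(m+1)J$ and $D=4Q$. If $I$ is a union of at least two consecutive blocks of a set $K$, let $d_I$ be the largest distance between neighboring blocks of $I$. Call $K$ *porous* if it is separated and $d_I\ge|I|/D$ for every such $I$.

**Lemma 7.** There are real coefficients $c_K$, indexed by the porous sets, such that $\sum_K|c_K|\le C$ and
$$\sum_Kc_K\mathbf 1\{i_1,\dots,i_m\in K\}=1\quad\text{for every }\mathbf i\in[n]^m.$$
Hence $V=\sum_Kc_KV_K(h)$, and $\|V\|_p\le C\max_K\|V_K(h)\|_p$.

*Proof. One scale.* For $q\ge m+1$ we construct weights $w(E)$ on the **nonempty** subsets of $\mathbb Z_q$ such that
$$\sum_{E:\,E\cap U=\emptyset}w(E)=1\ \text{ whenever }|U|\le m,\qquad\sum_E|w(E)|\le1+C/q.\tag{5}$$
For $s=0,\dots,m$, form a random set $E_s$ by taking one uniform residue and then adding each residue independently with probability $1-s/m$. If $|U|=t$, then
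$$\mathbb P(E_s\cap U=\emptyset)=(1-t/q)(s/m)^t,$$
with $0^0=1$. Solve the Vandermonde system
$$\sum_{s=0}^my_s(s/m)^t=(1-t/q)^{-1},\qquad t=0,\dots,m.$$
Each right side differs from 1 by at most $m(m+1)/q$. When all right sides equal 1, the solution is $(0,\dots,0,1)$. The matrix depends only on $m$, so $\sum_s|y_s|\le1+C/q$. Then $w(E)=\sum_sy_s\mathbb P(E_s=E)$ satisfies (5).

*All scales.* Give each integer $i$ the $J+1$ colors
$$\lfloor i/b\rfloor\bmod(m+1),\qquad \lfloor i/(2^jb)\rfloor\bmod Q\quad(0\le j<J).$$
For each coloring, choose a nonempty set of forbidden colors. Let $K$ consist of the $i\in[n]$ that have no forbidden color. Give this choice the product of the weights (5).

The total absolute weight is at most $(1+C)(1+C/Q)^J$, which is bounded in terms of $m$. The total weight of the choices with $i_1,\dots,i_m\in K$ factors over the colorings, and each factor is 1 by (5).

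It remains to check that each such $K$ is porous. All colors are constant on the cells $\{i:\lfloor i/b\rfloor=\text{const}\}$, and among any $m+1$ consecutive cells one is removed. So $K$ is separated.

Let $I$ be a union of at least two consecutive blocks, and let $L\ge|I|$ be the length of the smallest interval containing it. If $L<2Qb$, then $d_I\ge b\ge|I|/D$. Otherwise choose $j$ with $2Q2^jb\le L<4Q2^jb$, and note that $0\le j<J$. The interval contains $Q$ consecutive complete cells of length $2^jb$, and one of them is removed. Hence $d_I\ge2^jb\ge|I|/D$. ∎

Now fix a nonempty porous $K$. Split it at a largest gap, and continue recursively until single blocks remain. This gives a binary tree with fewer than $n$ internal nodes. An internal node $I$ has two children $I',I''$ at distance $d_I$. Put
$$\Delta_I=P_I-P_{I'}\otimes P_{I''}.$$
Let $\mathcal A$ range over all families of pairwise disjoint internal nodes, including the empty family. Write $B=\bigcup_{I\in\mathcal A}I$ and $G=K\setminus B$. The set $G$ is separated. Iterating $P_I=\Delta_I+P_{I'}\otimes P_{I''}$ from the root gives
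$$P_K=\sum_{\mathcal A}\nu_{\mathcal A},\qquad\nu_{\mathcal A}=\Big(\bigotimes_{I\in\mathcal A}\Delta_I\Big)\otimes P_G^*.\tag{6}$$
In each term the blocks of $G$ are exactly independent of each other and of the coordinates in $B$.

Put $\lambda=2TD$, so that $\lambda\le C\ell$. Since $d_I\ge\max(b,|I|/D)$, inequality (4) gives $26e^{-d_I/T}\le n^{-1}e^{-|I|/\lambda}$. Therefore
$$\sum_{\mathcal A}e^{|B|/\lambda}\prod_{I\in\mathcal A}26e^{-d_I/T}\le(1+1/n)^n\le e.\tag{7}$$
We will also use the elementary bound
$$|B|^k\le k!\,(p\lambda)^ke^{|B|/(p\lambda)}.\tag{8}$$

## 3. Proof of Theorem 5

Fix a porous $K$, a family $\mathcal A$, and the coordinates $x_B$. Sort the terms of $V_K(h)$ by the positions whose indices lie in $B$, and by the values of those indices. For each $k$ this yields $\binom mk|B|^k$ statistics $V_G(g)$ with $g$ a $k$-section. By (8),
$$\|V_K(h)(x_B,\cdot)\|_p^*\le\sum_{k=0}^m\binom mk|B|^k\Phi_k\le e^{|B|/(p\lambda)}\Psi,\qquad\Psi=C\sum_{k=0}^m(p\ell)^k\Phi_k .$$
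By (1), $\|\Delta_I\|\le26e^{-d_I/T}$. So (6) and (7) give
$$\mathbb E\|V_K(h)\|^p\le\Psi^p\sum_{\mathcal A}e^{|B|/\lambda}\prod_{I\in\mathcal A}\|\Delta_I\|\le e\Psi^p.$$
Lemma 7 completes the proof. ∎

## 4. Independent blocks, and Theorem 1 under (β)

Normalize $M=1$, and assume (β) or (α). In this section $g$ is a real array of order $q\le m$, bounded by 1. In case (α) we also assume that $g$ has an expansion of size $F$. Sections inherit these properties, and sections of canonical arrays are canonical.

Let $v_k(g)$ be the supremum of $\|V_A(g')\|_2$ over all $A\subset[n]$ and all $k$-sections $g'$ of $g$.

**Lemma 8.** Let $G$ be separated and $p\ge2$.

1. $|\mathbb E^*V_G(g)^2-\mathbb EV_G(g)^2|\le1$.
2. If $g$ is canonical, then $v_k(g)\le C(nT)^{(q-k)/2}$.
3. $\|V_G(g)\|_p^*\le C\sum_{k=0}^qp^{(q+k)/2}\ell^k\,(v_k(g)+1)$.

*Proof.* We first claim that making the variables on the two sides of a gap of length $d$ independent changes the expectation of $g_{\mathbf i}g_{\mathbf j}$ by at most $30e^{-d/T}$.

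Under (β) this follows from (1). Under (α), by (1) and (2), the change is at most
$$\min\{2,4F^2\alpha(d)\}\le4\big(F^2e^{1-d/\tau}\big)^{\tau/T}\le4e^2e^{-d/T}.$$
The same bound holds for each further cut, by fixing the variables that are already independent of the part being cut.

(1) There are at most $n^{2m}$ products $g_{\mathbf i}g_{\mathbf j}$. Each needs at most $2m$ cuts, across gaps of length at least $b$. Apply (4).

(2) This is the classical isolated-index argument; see [3, 10]. It suffices to treat $k=0$. For a $2q$-tuple $(\mathbf i,\mathbf j)$, let $d$ be the largest distance from an entry to the nearest other entry. If $d\ge1$, two cuts make the corresponding variable independent of the rest, and the expectation then vanishes. So $|\mathbb Eg_{\mathbf i}g_{\mathbf j}|\le60e^{-d/T}$ in all cases.

If $d\le t$, join entries at distance at most $t$. The resulting graph has no isolated vertex, so it has at most $q$ components. Counting along a spanning forest shows that there are at most $Cn^q(1+t)^q$ such tuples. Since $e^{-d/T}=\int_d^\infty T^{-1}e^{-t/T}dt$,
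$$\mathbb EV_A(g)^2\le C\int_0^\infty n^q(1+t)^q\,T^{-1}e^{-t/T}dt\le C(nT)^q.$$

(3) We use a known inequality for independent variables $Y_a$. Suppose $f^U(Y_U)$, $|U|=r$, are bounded and centered in each variable. Then
$$\Big\|\sum_Uf^U\Big\|_p\le C_r\sum_{k=0}^rp^{(r+k)/2}\max_{|U_0|=k}\sup_y\Big(\sum_{U\supset U_0}\mathbb E\big[(f^U)^2\mid Y_{U_0}=y\big]\Big)^{1/2}.$$
This is [1, Corollary 1 and Lemma 6] combined with decoupling [7]; see also [9].

Let the $Y_a$ be the blocks of $G$ under $P_G^*$. The Hoeffding decomposition of $f=V_G(g)$ in these blocks has degree at most $q$. Apply the inequality in each degree. Put $\nabla_U=\prod_{a\in U}(\mathrm{Id}-\mathbb E_a)$, where $\mathbb E_a$ integrates out $Y_a$. Orthogonality of the Hoeffding components gives
$$\|f\|_p^*\le C\sum_{k=0}^qp^{(q+k)/2}\max_{|U|=k}\sup_{y_U}\|\nabla_Uf(y_U,\cdot)\|_2^*.$$

Let $H$ be the union of the $k$ blocks in $U$, so $|H|\le C\ell$. The operator $\nabla_U$ kills every term of $f$ with fewer than $k$ positions in $H$. For fixed $y_U$, the terms with exactly $j\ge k$ positions in $H$ form at most $C\ell^j$ statistics $V_{G\setminus H}(g')$, with $g'$ a $j$-section. By part 1, each has $\|\cdot\|_2^*$ norm at most $v_j(g)+1$.

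Finally, $\nabla_U$ is a signed average over $y_U$ of total mass at most $2^k$. Hence
$$\sup_{y_U}\|\nabla_Uf(y_U,\cdot)\|_2^*\le C\sum_{j\ge k}\ell^j(v_j(g)+1),$$
and part 3 follows. ∎

Parts 2 and 3 give, for canonical $g$ of order $q$ and for the array $h$ of Theorem 1,
$$\|V_G(g)\|_p^*\le CR^q,\qquad\|V_G(h)\|_p^*\le C\big(p^{m/2}\sigma+p\ell R^{m-1}\big).\tag{9}$$
Part 2 also gives the bound on $\sigma$ under either hypothesis. Under (β), inserting (9) into Theorem 5 proves Theorem 1. ∎

## 5. The α-mixing case

Under (α), the measure $\Delta_I$ need not be small in total variation. We separate terms by how many of their indices fall in $I$. If there are few, the expansion (2) is cheap to use. If there are many, Cauchy's estimate shows that their total is small.

### Proof of Theorem 1 under (α)

Keep $M=1$ and put $\Gamma=3^mF$, so that $T=2\tau\log\Gamma$. Since $h$ is canonical, centering each $e_{j,r}(i,\cdot)$ under the law of $X_i$ leaves $h$ unchanged. After rescaling, we have an expansion (2) with centered factors and $\sum_j|c_j|\le\Gamma$.

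It suffices to treat even integers $p$. Fix a porous $K$ and a family $\mathcal A$. Attach a complex variable $z_I$ to each $I\in\mathcal A$. Put $w_i=z_I$ for $i\in I$, and $w_i=1$ for $i\in G$. Define
$$W=\sum_{\mathbf i\in K^m}w_{i_1}\cdots w_{i_m}\,h_{\mathbf i}(x_{i_1},\dots,x_{i_m}),\qquad\int W^p\,d\nu_{\mathcal A}=\sum_{\mathbf k}\varphi_{\mathbf k}\prod_{I\in\mathcal A}z_I^{k_I}.$$
Setting every $z_I=1$ gives $\int V_K(h)^p\,d\nu_{\mathcal A}=\sum_{\mathbf k}\varphi_{\mathbf k}$.

Given $\mathbf k$, call $I$ *light* if $k_I\le d_I/T$, and *heavy* otherwise. Put $\Phi=\|V_G(h)\|_p^*$ and $\eta=C|B|(R+|B|)^{m-1}$, with $C$ large enough. We claim that
$$|\varphi_{\mathbf k}|\le(\Phi+2\eta)^p\prod_{I\text{ light}}4\alpha(d_I)\Gamma^{k_I}\prod_{I\text{ heavy}}2e^{-k_I}.\tag{10}$$

To prove this, fix the heavy variables on the circles $|z_I|=e$, and fix the coordinates $x_i$ in the heavy nodes. Write $W=W_0+W_1$, where $W_0$ collects the terms with no index in a light node. Sorting into sections as in Section 3 and using (9),
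$$\|W_0\|_p^*\le\Phi+C\sum_{k=1}^m(e|B|)^kR^{m-k}\le\Phi+\eta .$$

In $W_1$ insert the expansion (2). This gives
$$W_1=\sum_\omega c_\omega\,z^\omega\,\psi_\omega\,U_\omega .$$
Here $\omega$ specifies a term $j$ of (2), a nonempty set of positions, and indices in light nodes for those positions. The four factors are as follows.

* $c_\omega=c_j$.
* $z^\omega$ is a nonconstant monomial in the light variables.
* $\psi_\omega$ is a product of real functions of single light coordinates, each bounded by 1.
* $U_\omega$ is the weighted sum over the remaining indices, which lie in $G$ or in heavy nodes.

If $\omega$ specifies $k$ positions, the array defining $U_\omega$ is canonical of order $m-k$ and has an expansion of size 1. Sorting into sections again gives $\|U_\omega\|_p^*\le C(R+e|B|)^{m-k}$. Hence
$$\sum_\omega|c_\omega|\,\|U_\omega\|_p^*\le C\Gamma\sum_{k=1}^m|B|^k(R+e|B|)^{m-k}\le\Gamma\eta .$$

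Let $s=\sum_{I\text{ light}}k_I$. In $W^p=\sum_q\binom pqW_1^qW_0^{p-q}$, only terms with $q\le s$ contribute to the coefficient of $\prod_{\text{light}}z_I^{k_I}$. Expand $W_1^q$ and integrate the light coordinates first. They occur only in products $\psi_{\omega_1}\cdots\psi_{\omega_q}$. By (1), each such product has integral at most $\prod_{\text{light}}4\alpha(d_I)$ in absolute value.

Next integrate against $P_G^*$ and use Hölder's inequality. The remaining factor is at most
$$\sum_{q\le\min(s,p)}\binom pq(\Gamma\eta)^q(\Phi+\eta)^{p-q}\le\Gamma^s(\Phi+2\eta)^p .$$
Integrating the heavy coordinates costs a factor $\|\Delta_I\|\le2$ per heavy node. These bounds are uniform on the circles $|z_I|=e$. Cauchy's estimate in the heavy variables therefore gives (10).

Now sum (10) over $\mathbf k$. The sum factors over the nodes. Since $\Gamma\ge3$ and $\Gamma^{d_I/T}=e^{d_I/(2\tau)}$, the node $I$ contributes
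$$\sum_{k\le d_I/T}4\alpha(d_I)\Gamma^k+\sum_{k>d_I/T}2e^{-k}\le8e\cdot e^{-d_I/(2\tau)}+4e^{-d_I/T}\le26e^{-d_I/T}.$$
By (8) and (9), $\Phi+2\eta\le e^{|B|/(p\lambda)}\Psi$ with $\Psi=C(p^{m/2}\sigma+p\ell R^{m-1})$. So (6) and (7) give $\mathbb EV_K(h)^p\le e\Psi^p$. Lemma 7 completes the proof. ∎

### Proof of Corollary 3

Let $\tilde h_0=0$. For $s\ge1$, let $\tilde h_s$ be the approximation with $t=2^{-s}$. Let $h_s$ be $\tilde h_s-\tilde h_{s-1}$ centered in every variable.

Then $h=\sum_{s\ge1}h_s$ uniformly. Each $h_s$ is canonical, is bounded by $3\cdot2^{m-s}$, and has an expansion of size $3\cdot2^mF(2^{-s})$. Theorem 1 gives
$$\|V\|_p\le C\sum_{s\ge1}2^{-s}\log^m\!\big(e2^sF(2^{-s})\big)\,\big(\sqrt{pn\tau}+p\tau\log n\big)^m .$$
Since $F$ is nonincreasing and at least 1, the series is at most $C\int_0^1\log^m(eF(t))\,dt$. ∎

### A condition on the kernel is necessary

Let $X_i\in\{\pm1\}^{\mathbb N}$ have independent coordinate processes, each a stationary symmetric two-state Markov chain with correlations $e^{-|i-j|}$. The transition operator multiplies a Walsh function of degree $k$ by $e^{-k}$, so $\alpha(d)\le e^{-d}$. Define
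$$h(x,y)=\mathbf 1\Big\{\liminf_NN^{-1}\sum_{l\le N}x_ly_l>0\Big\}.$$
By the strong law, $h(x,X_1)=0$ almost surely for every fixed $x$, so $h$ is canonical. The strong law also gives $h(X_i,X_j)=1$ almost surely for all $i,j$. Thus $V=n^2$, and even the law of large numbers fails.

## 6. Proof of Theorem 4

We perturb the law of independent signs on every long interval. Each perturbation favors the configuration $\mathbf 1=(1,\dots,1)$. On an interval of length $L$, it disappears as soon as a stretch of length of order $L/\log L$ is unobserved.

### Construction

Let $f(x)=x/\log(ex)$ for $x\ge1$; this function is increasing. Let $L_0$ be a sufficiently large absolute constant, and put $\gamma=\log(eL_0)$. The requirements on $L_0$ below use only $\gamma\ge1$.

For $L\ge L_0$, put $\Lambda=\log(eL)$ and $k=\lfloor\Lambda/10\rfloor\ge3$. Divide $[L]$ into $k$ consecutive *pieces*, with lengths between $9f(L)$ and $11f(L)$. Subdivide the pieces into intervals of length at most $\sqrt L$, called *cells*, using at most $2\sqrt L$ cells in total.

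We will need
$$f(x)\le x/\Lambda+L/\Lambda^2\qquad(1\le x\le L).\tag{11}$$
For $x\le\sqrt L$ this holds because $\sqrt L\le L/\Lambda^2$. For larger $x$, use
$$f(x)-\frac x\Lambda=\frac{x\log(L/x)}{\Lambda\log(ex)}\le\frac{L/e}{\Lambda^2/2}.$$

Define signed measures $\Pi_L$ and $Z_L$ on $\{\pm1\}^L$ recursively. Let $\Pi_1$ be the uniform law, let $\Pi_L=0$ for $1<L<L_0$, and let $Z_0=1$. Put
$$\Pi_L=2^ke^{-\gamma f(L)}\bigotimes_{r=1}^k(\delta_{\mathbf 1}-\nu_r)\quad(L\ge L_0),\qquad Z_L=\sum_{L_1+\dots+L_q=L}\Pi_{L_1}\otimes\dots\otimes\Pi_{L_q}.$$
The $r$th factor of $\Pi_L$ lives on the $r$th piece, and $\nu_r$ is the product of the measures $Z_{|\text{cell}|}$ over the cells of that piece. The sum defining $Z_L$ is over all compositions of $L$.

By induction, each $Z_L$ has total mass 1, and
$$\text{summing out any one piece annihilates }\Pi_L\qquad(L\ge L_0).\tag{12}$$
In particular, the one-site marginals of $Z_L$ are uniform. Sorting compositions by the part that straddles a given cut gives, for $0<s<L$,
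$$Z_L=Z_s\otimes Z_{L-s}+\sum_{u=1}^s\sum_{w=1}^{L-s}Z_{s-u}\otimes\Pi_{u+w}\otimes Z_{L-s-w}.\tag{13}$$

**Lemma 9.** For every $L\ge1$, the measure $Z_L$ is a probability measure and $Z_L(\mathbf 1)\ge e^{-\gamma f(L)}$. Moreover, for $0<s<L$,
$$\Pi_L\ge-L^{-3}Z_s\otimes Z_{L-s},\qquad Z_L\ge\tfrac12Z_s\otimes Z_{L-s}.\tag{14}$$

*Proof.* For $L<L_0$, the measure $Z_L$ is uniform, and all claims hold by the choice of $\gamma$. Let $L\ge L_0$ and assume the claims for all smaller lengths. By repeated use of (14), $Z_w$ gives every point mass at least $4^{-w}$ when $w<L$.

For a nonempty set $H$ of pieces, let $\omega_H$ be the product of $\nu_r$ on the pieces in $H$ and $\delta_{\mathbf 1}$ on the others. Expanding the definition of $\Pi_L$ gives
$$\Pi_L\ge-2^ke^{-\gamma f(L)}\sum_{H\ne\emptyset}\omega_H .$$

Fix $H$ and $s$. Partition $[L]$ into the cells of the pieces in $H$ and the maximal intervals of the remainder. Refine this partition by the cut at $s$. There are at most $3\sqrt L$ parts, so by (14),
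$$Z_s\otimes Z_{L-s}\ge2^{-3\sqrt L}\bigotimes_{\text{parts}}Z_{|\text{part}|}.$$
If the cut divides a cell, the product over its two halves is at least $4^{-\sqrt L}Z_{|\text{cell}|}$.

Outside the pieces in $H$ there are at most $|H|+2$ parts. Their lengths $x_j$ sum to at most $L-9|H|L/\Lambda$. By (11),
$$\sum_jf(x_j)\le f(L)-\frac{9|H|L}{\Lambda^2}+\frac{(|H|+2)L}{\Lambda^2}\le f(L)-\frac{6L}{\Lambda^2}.$$
On these parts use $Z_{x_j}\ge e^{-\gamma f(x_j)}\delta_{\mathbf 1}$. Altogether,
$$Z_s\otimes Z_{L-s}\ge2^{-5\sqrt L}\,e^{-\gamma f(L)+6L/\Lambda^2}\,\omega_H .$$
Summing over $H$ gives
$$\Pi_L\ge-4^k\,2^{5\sqrt L}e^{-6L/\Lambda^2}\,Z_s\otimes Z_{L-s}.$$
This proves the first inequality in (14) when $L_0$ is large.

By that inequality and the induction hypothesis, each summand in (13) is at least $-4(u+w)^{-3}Z_s\otimes Z_{L-s}$. It vanishes unless $u+w\ge L_0$. Since $4\sum_{N\ge L_0}N^{-2}\le\frac12$, the second inequality in (14) follows, and so does $Z_L\ge0$.

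The same argument with the summand $\Pi_L$ omitted gives $Z_L-\Pi_L\ge0$. Each $\nu_r$ has uniform one-site marginals, so $\nu_r(\mathbf 1)\le\frac12$. Hence $Z_L(\mathbf 1)\ge\Pi_L(\mathbf 1)\ge e^{-\gamma f(L)}$. ∎

### The stationary process

Fix a finite interval $W\subset\mathbb Z$. Place $Z_N$ on a much larger interval around $W$, and take its marginal on $W$.

By (12), a factor $\Pi_L$ with $L\ge L_0$ contributes only if all its pieces meet $W$. Since $k\ge3$, a whole piece then lies in $W$, so $9f(L)\le|W|$. Only finitely many intervals can therefore carry such a factor. The marginal no longer depends on the large interval once that interval extends far enough on both sides.

These marginals are consistent and translation invariant. They define a stationary sequence of fair signs. By (14),
$$P_{[n]}\ge\tfrac14Z_n,\qquad P_{[n]}\ge\tfrac18Z_r\otimes Z_{n-r}\quad(1\le r\le n).\tag{15}$$
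With Lemma 9, this proves the bound on runs.

### The mixing rate

Take two finite windows, one in $(-\infty,-d]$ and one in $[d+1,\infty)$. Apply (13) on a much larger interval, with the cut between sites 0 and 1. Sum out all sites outside the two windows.

If $11f(L)\le d$, a term containing $\Pi_L$ across the cut vanishes by (12), because its piece through site 0 has been summed out. For each $L$ there are fewer than $L$ such terms, and
$$\|\Pi_L\|\le4^ke^{-f(L)}\le Le^{-f(L)}.$$
So the joint law of the two windows is within total variation
$$\sum_{L:\,f(L)>d/11}L^2e^{-f(L)}\le Ce^{-d/22}$$
of a product probability measure. It is then within three times this distance of the product of its own marginals.

Taking the supremum over windows gives $\beta(2d+1)\le Ce^{-d/22}$, with $C$ absolute. Since $\beta$ is nonincreasing and at most 1, we get $\beta(d)\le e^{1-d/\tau_0}$ for some absolute $\tau_0$.

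### Proof of (3)

The upper bound follows from Theorem 1 and $|V|\le n^m$.

For the lower bound take $h(x)=x_1\cdots x_m$ and $S_n=\sum_{i\le n}X_i$. Then $\|V\|_p\ge\|S_n\|_p^m$. Let $r=\min(n,\lceil p\log p\rceil)$, so that $f(r)\le2p$. By (15), Lemma 9 and Jensen's inequality for the centered measure $Z_{n-r}$,
$$\mathbb E|S_n|^p\ge\tfrac18e^{-2\gamma p}r^p .$$
Thus our process has $\|S_n\|_p\ge c\min(n,p\log p)$. Independent signs have $\|S_n\|_p\ge c\min(n,\sqrt{pn})$. Since $p\log n\le p\log p+2\sqrt{pn}$, one of the two processes attains the order in (3). ∎

## 7. Proof of Corollary 6

Normalize $M=1$. For separated $G$, (1) and (4) give
$$\varepsilon:=\|P_G-P_G^*\|\le n^{1-4m}.$$
So the first and second moments of the statistics below change by at most 1 when $P_G$ is replaced by $P_G^*$. In each case we apply Theorem 5.

**(a)** By monotone convergence we may assume that $\mathcal F$ is finite, and work in $\ell_\infty(\mathcal F)$. For independent centered summands bounded by $L$, with supremum $Z$ and largest variance $s_*^2$, Talagrand's inequality states that
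$$\|Z\|_p\le C(\mathbb EZ+\sqrt p\,s_*+pL);$$
see [9, Proposition 3.1]. Applied to the blocks of $G$, with $L=b$, it bounds $\Phi_0$ by the claimed expression. Also $\Phi_1\le1$.

**(b)** For independent centered Hermitian summands of norm at most $L$, with variance parameter $s_*^2$, Tropp's inequality [16] gives the tail bound $2N\exp(-x^2/(2s_*^2+2Lx/3))$. Applied to the blocks and integrated, it gives $\Phi_0\le C(\sqrt p\,s+p\ell)$ for $p\ge\max(2,\log2N)$. Theorem 5 and Markov's inequality give the claim.

**(c)** Apply Theorem 5 to the array $h_{ij}-\mathbb Eh_{ij}(X_i,X_j)$. By (1), the subtracted constants are $O(e^{-|i-j|/\tau})$. Hence $\Phi_2\le2$, and Lemma 8(3) gives $\Phi_1\le C(\sqrt p\,v_1+p\ell)$.

To bound $\Phi_0$, let $H_{aa'}(y,y')$ be the sum of $h_{ij}(y_i,y'_j)$ over $i$ in block $a$ and $j$ in block $a'$. Under $P_G^*$,
$$V_G(h)-\mathbb E^*V_G(h)=\sum_a\big(H_{aa}(Y_a,Y_a)-\mathbb E^*H_{aa}(Y_a,Y_a)\big)+\sum_{a\ne a'}H_{aa'}(Y_a,Y_{a'}).$$
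The two sums are orthogonal, so each has variance at most $s^2+C$. Bernstein's inequality bounds the $L_p$ norm of the first by $C(\sqrt p\,s+p\ell^2)$.

By [9, Theorem 3.3] and decoupling [7], the $L_p$ norm of the second is at most
$$C\Big(\sqrt p\,(s+1)+p\rho_*+p^{3/2}\sup_{a,y}\Big\|\sum_{a'\ne a}H_{aa'}(y,Y_{a'})\Big\|_2^*+p^2\max_{a,a'}\|H_{aa'}\|_\infty\Big).$$
Here $\rho_*$ is the operator norm of $(H_{aa'})_{a\ne a'}$ on the direct sum of the centered spaces $L_2(Y_a)$. The supremum is at most $C\ell(v_1+1)$, and the maximum is at most $C\ell^2$. It remains to show that $\rho_*\le2\rho+C$.

Deleting the diagonal blocks of an operator at most doubles its norm. So $\rho_*$ is at most twice the norm on $L_2(P_G^*)$ of the kernel $H(x,y)=\sum_{i,j\in G}h_{ij}(x_i,y_j)$.

Let $\mu=P_G\wedge P_G^*$, and let $u,u'$ be unit vectors in $L_2(P_G^*)$. The functions $u\,d\mu/dP_G$ and $u'\,d\mu/dP_G$ have norm at most 1 in $L_2(P_G)$. Therefore
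$$\Big|\iint H(x,y)\,u(x)u'(y)\,d\mu(x)\,d\mu(y)\Big|\le\rho .$$
The remaining measure $P_G^*\otimes P_G^*-\mu\otimes\mu$ is positive and has mass at most $2\varepsilon$. By the Cauchy–Schwarz inequality it contributes at most $n^2\sqrt{2\varepsilon}\le C$. ∎
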